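# A short proof of the nonlocal-to-local limit for the one-phase Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Zhou showed that the rescaled nonlocal one-phase Stefan problem converges to the classical one when the kernel satisfies $\hat k(\xi)=1-A|\xi|^2+o(|\xi|^2)$. Their theorem assumes neither symmetry nor compact support, and asserts almost everywhere convergence of the time-integrated temperature. We give a short, self-contained proof that yields uniform convergence on $[0,T]\times\mathbb R^n$. Subtracting the two obstacle problems gives convergence in $L^2$. Averaging against a convolution power of the kernel then gives uniform convergence.

## 1. Introduction

### 1.1 The two problems

Let $k$ be a probability density on $\mathbb R^n$ such that, for some $A>0$,

$$
\hat k(\xi):=\int e^{-ix\cdot\xi}k(x)\,dx=1-A|\xi|^2+o(|\xi|^2)\qquad(\xi\to0). \tag{1}
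$$

Put $k_\varepsilon(x)=\varepsilon^{-n}k(x/\varepsilon)$ and $L_\varepsilon u=\varepsilon^{-2}(k_\varepsilon*u-u)$, and write $a^\pm=\max(\pm a,0)$. The nonlocal one-phase Stefan problem is

$$
\partial_t\gamma_\varepsilon=L_\varepsilon(\gamma_\varepsilon^+),\qquad \gamma_\varepsilon(0,\cdot)=f. \tag{2}
$$

Its time-integrated temperature is

$$
v_\varepsilon(t,x)=\int_0^t\gamma_\varepsilon^+(\sigma,x)\,d\sigma .
$$

In the physical setting, $f$ is bounded, $f\ge0$ on the closure of a smooth bounded domain $\Omega_0$, and $f=-\ell_0<0$ elsewhere. The classical problem asks for a temperature $\theta$ and a melting time $s(x)$, with $s=0$ on $\overline\Omega_0$, such that

$$
\begin{cases}
\theta_t=A\Delta\theta,\quad \theta>0 & \text{for } t>s(x),\\
\theta=0,\quad A\nabla\theta\cdot\nabla s=-\ell_0 & \text{for } t=s(x)>0,\\
\theta(0,\cdot)=f & \text{on }\overline\Omega_0 .
\end{cases} \tag{3}
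$$

Fix $T>0$ and set

$$
Q=(0,T)\times\mathbb R^n,\qquad W=\{v\in H^1(0,T;L^2)\cap L^2(0,T;H^2):\ v(0)=0\}.
$$

Duvaut's transformation $v(t,x)=\int_{\min\{s(x),t\}}^t\theta(\sigma,x)\,d\sigma$ turns (3) into the obstacle problem

$$
v\in W,\qquad v\ge0,\qquad \mu:=v_t-A\Delta v-f\ge0,\qquad \mu v=0\quad\text{a.e. in }Q. \tag{4}
$$

Indeed, integrating (3) in time gives $\mu=0$ in the water, while $v=0$ and $\mu=\ell_0$ in the ice. See [7] and [9, Ch. 1, §9].

Since the free boundary need not be smooth, (4) is the standard definition of the solution of (3). It is also the formulation by which the limit is identified in [5, §4.2]. (The free boundary condition is printed in [5] without the factor $A$. The normalization in (3) is the one that matches the obstacle problem used there.)

### 1.2 Previous results

Brändle, Chasseigne and Quirós [3] introduced (2) and proved convergence to the local problem for continuous, radial, compactly supported kernels. Del Teso, Endal and Jakobsen [6] obtained local limits for general symmetric Lévy operators and general monotone nonlinearities. Their method combines $L^1_{\rm loc}$ compactness with uniqueness of distributional solutions, which for the local equation is due to Brezis and Crandall [4]. These results concern the enthalpy $\gamma_\varepsilon$ itself, and they assume symmetry.

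The best result I know of under condition (1) is the following.

**Theorem A** (Chen, Li and Zhou [5, Theorem 1.3]). *Let $k$ be a bounded continuous probability density with $k(0)>0$ that satisfies (1). Let $f$ be as in the physical setting, with $f\not\equiv0$ on $\overline\Omega_0$. Then $v_\varepsilon\to v$ almost everywhere in $Q$ as $\varepsilon\to0$.*

The proof in [5] is the only one I know of. It has five stages.

1. It proves $L^\infty$ and $L^1$ bounds, using approximation by compactly supported kernels and a comparison principle.
2. It proves an $L^1$ translation estimate and applies the Fréchet–Kolmogorov theorem.
3. It writes a linear equation for $v_\varepsilon$, with a source defined through the nonlocal melting times, and bounds that source.
4. It extracts weak limits of the sources and passes to the limit in Duhamel's formula.
5. It identifies the limit using parabolic regularity and uniqueness for (4).

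### 1.3 What is new

**Theorem 1.** *Let $k\in L^2(\mathbb R^n)$ be a probability density satisfying (1). Let $f$ be a bounded Borel function with $f^+\in L^1(\mathbb R^n)$, and let $v$ solve (4). Then*

$$
\max_{0\le t\le T}\|v_\varepsilon(t)-v(t)\|_2\le 2\sqrt T\,\|L_\varepsilon v-A\Delta v\|_{L^2(Q)}\longrightarrow0\qquad(\varepsilon\to0). \tag{5}
$$

*Moreover, $v$ has a continuous representative, and for it*

$$
\sup_{[0,T]\times\mathbb R^n}|v_\varepsilon-v|\longrightarrow0\qquad(\varepsilon\to0). \tag{6}
$$

A bounded probability density belongs to $L^2$, and the data of Theorem A satisfy $f^+\in L^1$. Hence Theorem 1 contains Theorem A.

The main contribution is the proof, which is Section 2. It compares $v_\varepsilon$ directly with $v$, so there is no limit to extract or identify. Stages 2–5 above disappear, and only the $L^\infty$ bound remains of stage 1. The tools are Picard's theorem, Gronwall's lemma and elementary Fourier analysis.

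The conclusion is also stronger. As written, the compactness argument in [5] gives convergence in $L^1_{\rm loc}$ and almost everywhere convergence along subsequences. Almost everywhere convergence of the whole family needs a further argument, as the example in Section 4 shows, and (6) supplies it.

Theorem A presupposes the solution $v$, whose existence is quoted in [5] from [9]. So that nothing is left to a citation, Section 3 derives existence and uniqueness from the same energy inequality.

The ingredients are classical. Time integration goes back to Baiocchi and Duvaut, and is applied to (2) in [3, 5]. Step 2 below is the usual monotonicity argument for uniqueness in variational inequalities [10], with a consistency error added. The Fourier treatment of that error is standard; see [2, Ch. 1] and [1, Lemma 3.1]. The limit (11) is an $L^2$ form of the local central limit theorem, proved as in [8, §XV.5].

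## 2. Proof of Theorem 1

Let $B$ be the Banach space of bounded Borel functions on $\mathbb R^n$, with $\|u\|_\infty=\sup|u|$. Put $M=\|f\|_\infty$. Convolutions, Fourier transforms, the norms $\|\cdot\|_p$ and the $L^2$ inner product $\langle\cdot,\cdot\rangle$ all refer to the variable $x$.

The map $\gamma\mapsto L_\varepsilon(\gamma^+)$ is globally Lipschitz on $B$. By Picard's theorem, (2) has a unique solution $\gamma_\varepsilon\in C^1([0,T];B)$, and the equation holds at every point. The same argument gives uniqueness in $L^\infty$, so this is the solution considered in [5].

### Step 1. The nonlocal obstacle problem

Integrating (2) in time gives

$$
\gamma_\varepsilon=f+L_\varepsilon v_\varepsilon,\qquad\text{and hence}\qquad \partial_tv_\varepsilon=(f+L_\varepsilon v_\varepsilon)^+,\quad v_\varepsilon(0)=0. \tag{7}
$$

Since $f^+\in L^1$, the map $u\mapsto(f+L_\varepsilon u)^+$ is a globally Lipschitz self-map of both $B$ and $B\cap L^1$. Existence in the smaller space and uniqueness in the larger one show that $v_\varepsilon\in C^1([0,T];B\cap L^1)$. In particular, $v_\varepsilon\in C^1([0,T];L^2)$.

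By (2), $\partial_t\gamma_\varepsilon\ge-\varepsilon^{-2}\gamma_\varepsilon^+$. So once $\gamma_\varepsilon(\cdot,x)$ is positive, it stays positive. Thus $\gamma_\varepsilon>0$ wherever $v_\varepsilon>0$. Together with (7), this gives the analogue of (4):

$$
v_\varepsilon\ge0,\qquad \mu_\varepsilon:=\partial_tv_\varepsilon-L_\varepsilon v_\varepsilon-f=\gamma_\varepsilon^-\ge0,\qquad \mu_\varepsilon v_\varepsilon=0. \tag{8}
$$

Next, write (2) as

$$
\varepsilon^2\partial_t\gamma_\varepsilon+\gamma_\varepsilon=k_\varepsilon*\gamma_\varepsilon^+-\gamma_\varepsilon^- .
$$

The right side is a difference of two numbers in $[0,\|\gamma_\varepsilon(t)\|_\infty]$. Therefore $y(t)=e^{t/\varepsilon^2}\|\gamma_\varepsilon(t)\|_\infty$ satisfies $y(t)\le M+\varepsilon^{-2}\int_0^ty$. Gronwall's lemma gives $\|\gamma_\varepsilon(t)\|_\infty\le M$, so by (7),

$$
\|L_\varepsilon v_\varepsilon(t)\|_\infty\le2M. \tag{9}
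$$

### Step 2. Convergence in $L^2$

Let $r_\varepsilon=L_\varepsilon v-A\Delta v$. Write

$$
\hat k(\xi)=1-A|\xi|^2+\rho(\xi)|\xi|^2,\qquad \rho(0)=0 .
$$

By (1) and $|\hat k|\le1$, the function $\rho$ is bounded and tends to $0$ at the origin. We have

$$
\hat r_\varepsilon(t,\xi)=\rho(\varepsilon\xi)\,|\xi|^2\hat v(t,\xi),
$$

and $|\xi|^2\hat v\in L^2(Q)$ because $v\in W$. By dominated convergence and Plancherel's theorem, $r_\varepsilon\to0$ in $L^2(Q)$.

Put $w=v_\varepsilon-v$. Subtracting the definitions of $\mu_\varepsilon$ and $\mu$ gives

$$
w_t=L_\varepsilon w+r_\varepsilon+(\mu_\varepsilon-\mu),\qquad w(0)=0.
$$

In particular, $\mu_\varepsilon-\mu\in L^2(Q)$. Since $\|k_\varepsilon*w\|_2\le\|w\|_2$, we have $\langle L_\varepsilon w,w\rangle\le0$. This needs no symmetry of $k$. Multiplying by $w$ and integrating, we obtain

$$
\tfrac12\|w(t)\|_2^2\le\int_0^t\langle r_\varepsilon,w\rangle\,d\sigma+\int_0^t\langle\mu_\varepsilon-\mu,w\rangle\,d\sigma. \tag{10}
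$$

By (4) and (8),

$$
(\mu_\varepsilon-\mu)\,w=-\mu_\varepsilon v-\mu v_\varepsilon\le0 .
$$

Hence $m=\max_t\|w(t)\|_2$ satisfies $\frac12m^2\le m\sqrt T\,\|r_\varepsilon\|_{L^2(Q)}$. This proves (5).

### Step 3. Uniform convergence

Fix $\tau>0$. Let $N=\lceil\tau/\varepsilon^2\rceil$, and let $p_\varepsilon=k_\varepsilon^{*N}$ be the $N$-fold convolution power. Let $g_\tau$ be the Gaussian with $\hat g_\tau(\xi)=e^{-A\tau|\xi|^2}$. We claim that

$$
p_\varepsilon\to g_\tau\quad\text{in }L^2(\mathbb R^n). \tag{11}
$$

By (1), $\hat p_\varepsilon(\xi)=\hat k(\varepsilon\xi)^N\to\hat g_\tau(\xi)$ pointwise. Also by (1), there is $\delta>0$ such that $|\hat k(\eta)|\le e^{-A|\eta|^2/2}$ for $|\eta|\le\delta$. On $\{|\varepsilon\xi|\le\delta\}$ we therefore have $|\hat p_\varepsilon|\le e^{-A\tau|\xi|^2/2}$. By dominated convergence, $\hat p_\varepsilon\mathbf 1_{\{|\varepsilon\xi|\le\delta\}}\to\hat g_\tau$ in $L^2$.

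Because $k$ is a probability density, $\hat k$ is continuous, vanishes at infinity, and has modulus less than $1$ away from the origin. Thus $q=\sup_{|\eta|\ge\delta}|\hat k(\eta)|<1$, and

$$
\int_{|\varepsilon\xi|>\delta}|\hat p_\varepsilon|^2\,d\xi\le\varepsilon^{-n}q^{2N-2}\|\hat k\|_2^2\longrightarrow0 .
$$

This proves (11).

Averaging against $p_\varepsilon$ changes $v_\varepsilon$ very little. Indeed, by telescoping and (9),

$$
|p_\varepsilon*v_\varepsilon-v_\varepsilon|
=\Big|\varepsilon^2\sum_{j=0}^{N-1}k_\varepsilon^{*j}*L_\varepsilon v_\varepsilon\Big|
\le2M(\tau+\varepsilon^2).
$$

By the Cauchy–Schwarz inequality, (5) and (11),

$$
\|p_\varepsilon*v_\varepsilon(t)-g_\tau*v(t)\|_\infty
\le\|p_\varepsilon\|_2\|v_\varepsilon(t)-v(t)\|_2+\|p_\varepsilon-g_\tau\|_2\|v(t)\|_2\longrightarrow0
$$

uniformly in $t\in[0,T]$. Adding these two estimates gives

$$
\limsup_{\varepsilon\to0}\ \sup_{[0,T]\times\mathbb R^n}|v_\varepsilon-g_\tau*v|\le2M\tau. \tag{12}
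$$

Since $\tau>0$ is arbitrary, the family $v_\varepsilon$ is uniformly Cauchy as $\varepsilon\to0$. By (5), its uniform limit equals $v$ almost everywhere. By (12), this limit is also the uniform limit of the continuous functions $g_\tau*v$ as $\tau\to0$, so it is continuous. This proves (6), and with it Theorem A. ∎

## 3. Existence and uniqueness for the limit problem

This section reproves a classical fact. A reader who takes the solution of the Stefan problem as given, as [5] does, may skip it.

**Proposition 2.** *Let $k$ and $f$ be as in Theorem 1. Then (4) has exactly one solution.*

*Proof.* By (5), every solution is the $L^2$ limit of the same family $v_\varepsilon$. This gives uniqueness.

For existence, put $h_\varepsilon=L_\varepsilon v_\varepsilon$. Where $v_\varepsilon=0$, we have $h_\varepsilon=\varepsilon^{-2}k_\varepsilon*v_\varepsilon\ge0$. Where $v_\varepsilon>0$, we have $h_\varepsilon=\gamma_\varepsilon-f\ge-f$. Thus $h_\varepsilon\ge-f^+$ everywhere.

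Since $v_\varepsilon(t)\in L^1$, we have $\int h_\varepsilon\,dx=0$, and so $\|h_\varepsilon(t)\|_1\le2\|f^+\|_1$. With (9), this bounds $h_\varepsilon$ in $L^2(Q)$. By (7), $0\le\partial_tv_\varepsilon\le f^++|h_\varepsilon|$, so $v_\varepsilon$ is bounded in $H^1(0,T;L^2)$.

Along a sequence $\varepsilon\to0$, we therefore have weak limits

$$
v_\varepsilon\rightharpoonup v\ \text{ in }H^1(0,T;L^2),\qquad h_\varepsilon\rightharpoonup h\ \text{ in }L^2(Q),
$$

with $v\ge0$ and $v(0)=0$. Now $\hat h_\varepsilon=(\rho(\varepsilon\xi)-A)|\xi|^2\hat v_\varepsilon$, and $\rho(\varepsilon\xi)\to0$ uniformly on bounded sets. Hence $\hat h=-A|\xi|^2\hat v$, which shows that $v\in W$ and $h=A\Delta v$.

Define $\mu=v_t-A\Delta v-f$. Then $\mu_\varepsilon-\mu\rightharpoonup0$ in $L^2(Q)$, so $\mu\ge0$. It remains to show that $\mu v=0$.

The proofs of (10) and of $r_\varepsilon\to0$ used nothing about $v$ except $v\in W$, so both apply here. By (8),

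$$
(\mu_\varepsilon-\mu)(v_\varepsilon-v)=-\mu v_\varepsilon-(\mu_\varepsilon-\mu)v .
$$

Thus (10) at $t=T$ gives

$$
0\le\iint_Q\mu v_\varepsilon\le\iint_Qr_\varepsilon(v_\varepsilon-v)-\iint_Q(\mu_\varepsilon-\mu)v\longrightarrow0 .
$$

For each bounded measurable $D\subset Q$ we have $\mu\in L^2(D)$, so $\iint_D\mu v=\lim\iint_D\mu v_\varepsilon=0$. Hence $\mu v=0$ almost everywhere. ∎

## 4. Why Step 3 is needed

Steps 1 and 2 and Proposition 2 hold verbatim when $k$ is any probability measure satisfying (1). In that generality, almost everywhere convergence can fail.

Take $n=1$ and $k=\frac12(\delta_1+\delta_{-1})$, so that (1) holds with $A=\frac12$. Let $E\subset(0,1)$ be a compact nowhere dense set of positive measure. Put $f=\mathbf 1_E$ on $[0,1]$ and $f=-\ell_0$ elsewhere.

Fix $x\notin E$. For each $j\in\mathbb Z$, the set $\{\varepsilon>0:x+j\varepsilon\in E\}$ is nowhere dense. By Baire's theorem, there are arbitrarily small $\varepsilon$ for which the lattice $x+\varepsilon\mathbb Z$ misses $E$. On such a lattice, (2) is a closed system with nonpositive initial data, so its solution is stationary. Hence

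$$
\liminf_{\varepsilon\to0}v_\varepsilon(t,x)=0\qquad\text{for all }t\in[0,T]\text{ and }x\notin E .
$$

If $v_\varepsilon\to v$ almost everywhere, then $v=0$ almost everywhere on $(0,T)\times(\mathbb R\setminus E)$. The set $\mathbb R\setminus E$ is open and dense, and $v(t)\in H^2(\mathbb R)$ is continuous for almost every $t$. So $v=0$ on $Q$. Then $\mu=-f=-1$ on $(0,T)\times E$, contradicting (4).

Thus (5) holds in this example, but the conclusion of Theorem A fails. Any proof of Theorem A must use some property of the kernel that this measure lacks. In our proof that happens only in the high-frequency estimate for (11).
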